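\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cw}{\mathsf{c}}
\newcommand{\leqr}{\leq_{\mathcal{R}}}
\newcommand{\NC}{\operatorname{NC}}
\newcommand{\Mov}{\operatorname{Mov}}
\newcommand{\Camb}{\operatorname{Camb}}
\newcommand{\mhead}{\texorpdfstring{$m$}{m}}

\title{A short proof of the comparison criterion\\ for $m$-Cambrian lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $m$-Cambrian lattices of Stump, Thomas and Williams are Fuss--Catalan
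analogues of Reading's Cambrian lattices. Chenevi\`ere, Fang and Henriet showed
that their order can be read on $m$-noncrossing partitions, through a vertical
and a diagonal condition.

We give a short proof of this criterion by linear algebra. We show that one
$m$-factorization lies below another exactly when the Euler form vanishes on
certain pairs of their roots. Sorting these pairs by color yields the two
conditions. The argument covers every finite Coxeter group, every Coxeter
element and every $m$. It also recovers the existence, uniqueness and maximal
length of $\cw$-increasing chains.
\end{abstract}

\section{Introduction}

Reading~\cite{Rea06} attached a Cambrian lattice to each Coxeter element of a
finite Coxeter group, the Tamari lattice being the case of linear type~$A$.
Stump, Thomas and Williams~\cite{STW} added a parameter $m$ to this
construction. One of their models for the $m$-Cambrian lattice consists of
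colored factorizations of the Coxeter element, with an order generated by local
moves called rotations. Such a definition does not say how to compare two given
elements. Chenevi\`ere, Fang and Henriet~\cite[Theorem~4.14]{CFH} settled this
question with a criterion that only involves the ordinary Cambrian lattice and
the absolute order, see also~\cite{Che23}.

Their proof straightens an arbitrary chain into an increasing one by means of a
local reordering lemma. That lemma is obtained by passing to subword complexes
and to sortable elements of the Artin monoid, applying shift operators,
identifying certain intervals with $m$-Cambrian lattices of parabolic
subgroups, and inspecting rank~$2$.

In this article, we prove the criterion without any of these steps. We write
down an explicit relation between factorizations, which asks the Euler form to
vanish on pairs of letters that are far enough apart. This relation survives any
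rotation of the upper factorization, and also the rotation of the lower one at
the first position where the two differ. It is therefore the $m$-Cambrian order.
Both verifications rest on a triangularity property and a sign property of the
Euler form, which we prove as well. Pairs of letters with consecutive colors then
give the vertical condition, and the other pairs give the diagonal condition.
About $m$-Cambrian lattices, we only use their definition by rotations.

Several ideas come from earlier work. Rotating at the first difference is the
greedy algorithm of~\cite{CFH}. Our relation is modeled on the order on
simple-minded collections, which Koenig and Yang describe by the vanishing of
morphisms of negative degree~\cite[Proposition~7.9]{KY}. In crystallographic
types, such collections are related to $m$-noncrossing partitions and to
$m$-Cambrian lattices in~\cite{BRT,STW}. We use no representation theory,
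however. The Euler form was applied to sortable elements by Reading and
Speyer~\cite[Section~3]{RS}, and our proof of the sign property adapts their
induction for its skew-symmetrization~\cite[Proposition~3.11]{RS}. The use of the
operator $(1-c)^{-1}$, and the sign property for bipartite Coxeter elements, go
back to Brady and Watt~\cite{BW08}.

Section~\ref{sec:prelim} fixes notation and lists the classical facts that we
quote. Section~\ref{sec:descriptions} presents the criterion of~\cite{CFH} and
our relation. Section~\ref{sec:proofs} proves that both describe the
$m$-Cambrian order. Section~\ref{sec:chains}, which is not needed for the
criterion, deduces the results of~\cite{CFH} on increasing chains.

\section{Preliminaries}\label{sec:prelim}

\subsection{Coxeter combinatorics}

Let $(W,\cS)$ be a finite Coxeter system of rank $n$, let $\cR$ be its set of
reflections, and put $N=|\cR|$. The group $W$ acts on a Euclidean space $V$ having
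the simple roots as a basis. We write $\alpha_t$ for the positive root of
$t\in\cR$, normalized by $\langle\alpha_t,\alpha_t\rangle=2$, so that
$t\xi=\xi-\langle\xi,\alpha_t\rangle\alpha_t$. The \emph{root sequence} of a
reduced $\cS$-word $s_1\cdots s_\ell$ consists of the roots
$s_1\cdots s_{k-1}\alpha_{s_k}$ for $1\leq k\leq\ell$. These roots are positive
and distinct. For a reduced word of the longest element $w_\circ$, they are all
the positive roots.

Let $\ell_\cR(w)$ be the length of a shortest, or \emph{reduced}, $\cR$-word for
$w$. The \emph{absolute order} is given by $u\leqr w$ if
$\ell_\cR(u)+\ell_\cR(u^{-1}w)=\ell_\cR(w)$. We fix a \emph{Coxeter word} $\cw$,
that is, an ordering of $\cS$, and we call its product $c$. The set of
\emph{noncrossing partitions} is $\NC(W,c)=\{w: w\leqr c\}$. For $w$ in this set,
$cw^{-1}$ and $w^{-1}c$ are also in it, and have length $\ell_\cR(c)-\ell_\cR(w)$.
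We put $\Mov(w)=\operatorname{im}(1-w)\subseteq V$.

For $I\subseteq\cS$, let $\cw_I$ be the subword of $\cw$ on the letters of $I$. We
call an $\cS$-word \emph{$\cw$-nested} if it is reduced and of the form
$\cw_{I_1}\cw_{I_2}\cdots$ with $I_1\supseteq I_2\supseteq\cdots$. We quote three
classical results.

\begin{enumerate}
\item[(F1)] The roots of the letters of any reduced $\cR$-word of $w$ form a basis
of $\Mov(w)$. We have $\Mov(c)=V$ and $\cR\subseteq\NC(W,c)$. For
$u,v\in\NC(W,c)$, we have $u\leqr v$ if and only if $\Mov(u)\subseteq\Mov(v)$.
See~\cite{Car,BW02} or~\cite[Sections~2.4 and~2.6]{Arm}.

\item[(F2)] The \emph{$\cw$-sorting word} of $w_\circ$, which is its
lexicographically first reduced word inside $\cw\cw\cw\cdots$, is
$\cw$-nested~\cite[Corollary~4.4]{Rea07}.
\end{enumerate}
Let $\beta_1,\dots,\beta_N$ be the root sequence of this word, and
$t_1,\dots,t_N$ the corresponding reflections.
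\begin{enumerate}
\item[(F3)] Each $w\in\NC(W,c)$ has exactly one reduced $\cR$-word that is a
subword of $t_1\cdots t_N$, called its \emph{$\cw$-increasing word}.
See~\cite[Theorem~3.5]{ABW} and~\cite[Chapter~4]{STW}.
\end{enumerate}

\subsection{Factorizations and the \mhead-Cambrian lattice}

We encode colored reflections by integers. Extend the two sequences above to all
indices in $\mathbb{Z}$ by
\[
  \beta_{p+N}=-\beta_p,\qquad t_{p+N}=t_p .
\]
Fix $m\geq1$. A \emph{position} is an integer $p=k+aN$ with $1\leq k\leq N$ and
$0\leq a\leq m$. It has \emph{color} $a$, and stands for the colored reflection
$t_k^{(a)}$ of~\cite{STW,CFH}. An \emph{$m$-factorization} is a set of positions
$X=\{x_1<\dots<x_n\}$ such that $t_{x_1}\cdots t_{x_n}=c$. By (F1), the roots
$\beta_x$ with $x\in X$ form a basis of $V$.

Let $p\in X$ have color less than $m$. The \emph{increasing rotation} $\rho_p(X)$
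is obtained from $X$ by replacing
\begin{itemize}
\item the position $p$ by $p+N$, and
\item each $y\in X$ with $p<y<p+N$ by the unique $y'$ with $p<y'<p+N$ and
$t_{y'}=t_pt_yt_p$.
\end{itemize}
Nothing changes outside $[p,p+N]$. The result is again an
$m$-factorization~\cite{STW}, see also Remark~\ref{rem:rotation}. The
\emph{$m$-Cambrian lattice} $\Camb^{(m)}(W,\cw)$ is the set of $m$-factorizations,
with $X\leq Y$ if some sequence of increasing rotations, possibly empty, leads
from $X$ to $Y$. This is the noncrossing version of the lattice in~\cite{STW,CFH}.
A chain of rotations is \emph{$\cw$-increasing} if its rotated positions increase.

An \emph{$m$-noncrossing partition} is a multichain $w_1\leqr\cdots\leqr w_m$ in
$\NC(W,c)$. An $m$-factorization $X$ gives such a multichain, in which $w_i$ is the
ordered product of the $t_x$ over the $x\in X$ of color at least $m+1-i$. By (F3),
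this is a bijection. For $m=1$, it transports the order $\leq$ to $\NC(W,c)$, and
the resulting poset is the \emph{Cambrian lattice} $\Camb(W,\cw)$.

\section{Two descriptions of the \mhead-Cambrian lattice}\label{sec:descriptions}

Let $X$ and $Y$ be $m$-factorizations, with $m$-noncrossing partitions $(w_i)$ and
$(w'_i)$ respectively. The criterion of~\cite{CFH}, which is
Theorem~\ref{thm:main} below, states that $X\leq Y$ if and only if the following
two conditions hold.
\begin{enumerate}
\item \textbf{Vertical condition}: $w_i\leq w'_i$ in $\Camb(W,\cw)$ for
$1\leq i\leq m$.
\item \textbf{Diagonal condition}: $w_i\leqr w'_{i+1}$ for $1\leq i<m$.
\end{enumerate}

We reach it through a second description. Since $\Mov(c)=V$, the operator $1-c$
is invertible. The \emph{Euler form} is the nondegenerate bilinear form
\[
  E(\xi,\eta)=E_c(\xi,\eta)=\bigl\langle(1-c)^{-1}\xi,\eta\bigr\rangle .
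\]
For integers $p,q$, we abbreviate $E(\beta_p,\beta_q)$ to $E(p,q)$. Adding $N$ to
either argument changes the sign of this number. For arbitrary sets of positions
$X$ and $Y$, we define
\[
  X\preceq Y\quad\Longleftrightarrow\quad
  E(y,x)=0\ \text{ for all $x\in X$ and $y\in Y$ with $x\geq y+N$.}
\]
We will see in Theorem~\ref{thm:pairwise} that $\preceq$ and $\leq$ coincide on
$m$-factorizations. Until then, we do not assume that $\preceq$ is transitive.

\begin{example}
Take type $A_2$ with $\cw=st$ and $m=2$. Then $(t_1,t_2,t_3)=(s,sts,t)$, and
$E(p,q)=0$ exactly when $q-p\equiv2\pmod 3$. The factorizations $X=\{2,7\}$,
$Y=\{6,8\}$ and $Z=\{3,8\}$ correspond to the multichains $(s,s)$, $(sts,st)$ and
$(sts,sts)$. We have $X\preceq Y$ as there is no pair to test, and indeed
$\rho_2(X)=\{5,7\}$ and $\rho_5(\{5,7\})=Y$. On the other hand $X\not\preceq Z$,
because $E(3,7)\neq0$. This reflects the failure of the diagonal condition
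$s\leqr sts$.
\end{example}

\section{Proofs}\label{sec:proofs}

We first identify $\preceq$ with the $m$-Cambrian order, and then translate it
into the two conditions. The properties of $E$ that we need are gathered in the
next lemma. It only concerns roots, and is proved in Section~\ref{ssec:euler}.

\begin{lemma}[\textbf{Euler form lemma}]\label{lem:euler}
The form $E$ has the following two properties.
\begin{enumerate}
\item[\textup{(T)}] \emph{Triangularity.} If $c=r_1\cdots r_n$, where $r_i$ is the
reflection in a root $\gamma_i$, then $E(\gamma_i,\gamma_i)=1$, and for $i<j$ we
have $E(\gamma_i,\gamma_j)=0$ and
$E(\gamma_j,\gamma_i)=\langle\gamma_i,\gamma_j\rangle$.
\item[\textup{(S)}] \emph{Signs.} We have $E(p,p)=1$ for all $p$, and
$E(p,q)\geq0\geq E(q,p)$ whenever $p<q<p+N$.
\end{enumerate}
\end{lemma}

By (T), we have $E(y,x)=0$ whenever $y<x$ lie in the same $m$-factorization. In
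particular, $X\preceq X$ for every $m$-factorization $X$.

\subsection{The pairwise criterion}

We start by rotating the upper factorization.

\begin{lemma}\label{lem:upper}
Let $X\preceq Y$ be $m$-factorizations, and let $p\in Y$ have color less than $m$.
Then $X\preceq\rho_p(Y)$.
\end{lemma}

\begin{proof}
Let $y\in Y$ with $p<y<p+N$, and let $y'$ be the position that replaces it. Put
$\lambda=-\langle\beta_y,\beta_p\rangle$. By (T) and (S), we have
$\lambda=-E(y,p)\geq0$. We claim that
\begin{equation}\label{eq:rotation}
  \beta_{y'}=t_p\beta_y=\beta_y+\lambda\beta_p .
\end{equation}
By definition, $\beta_{y'}=\pm t_p\beta_y$. If $\lambda=0$, then $y'=y$ and the
claim holds. If $\lambda>0$, then $E(\beta_p,t_p\beta_y)=\lambda>0$ by (T), while
$E(p,y')\geq0$ by (S), so the sign is $+$.

Now take $x\in X$ and $y'\in\rho_p(Y)$ with $x\geq y'+N$. We must show that
$E(y',x)=0$. If $y'\in Y$, this is our hypothesis. Otherwise $p<y'\leq p+N$, so
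$x>p+N$, and $X\preceq Y$ gives $E(p,x)=0$. This settles the case $y'=p+N$. In the
remaining case, $y'$ replaces some $y$ as above, and~\eqref{eq:rotation} gives
\[
  E(y',x)=E(y,x).
\]
If $x\geq y+N$, the right-hand side is zero. If not, then $q=x-N$ satisfies
$p<y'\leq q<y<p+N$, and (S) gives $0\leq E(y',q)=E(y,q)\leq0$. Hence $E(y',x)=0$
again.
\end{proof}

To rotate the lower factorization, we need a way to recognize its elements.

\begin{lemma}\label{lem:member}
Let $Z$ be an $m$-factorization and $p$ a position. Suppose that $E(z,p)=0$ for
all $z\in Z$ with $z<p$, and that $E(p,z)=0$ for all $z\in Z$ with $z\geq p+N$.
Then $p\in Z$.
\end{lemma}

\begin{proof}
Suppose that $p\notin Z$, and write $\beta_p=\sum_{z\in Z}a_z\beta_z$. Let $z_-$
and $z_+$ be the smallest and the largest index of a nonzero coefficient. By (T),
we have $E(z_-,p)=a_{z_-}\neq0$ and $E(p,z_+)=a_{z_+}\neq0$. The hypotheses thus
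force $p<z_-\leq z_+<p+N$, and then (S) shows that $a_{z_-}=E(z_-,p)$ is negative.
Let $z$ be the largest index with $a_z<0$. By (T),
\[
  E(p,z)=a_z+\sum_{z'\in Z,\ z<z'\leq z_+}a_{z'}\,E(z',z).
\]
In this sum, $a_{z'}\geq0$ by the choice of $z$, and $E(z',z)\leq0$ by (S). Hence
$E(p,z)<0$, which contradicts~(S).
\end{proof}

\begin{lemma}\label{lem:lower}
Let $X\preceq Y$ be distinct $m$-factorizations, and let $p$ be the smallest
element of their symmetric difference $X\mathbin{\triangle}Y$. Then $p\in X$, the
color of $p$ is less than $m$, and $\rho_p(X)\preceq Y$.
\end{lemma}

\begin{proof}
The sets $X$ and $Y$ have the same elements $z<p$, and one of the two sets
contains $p$. By (T), all these $z$ satisfy $E(z,p)=0$. So the first hypothesis of
Lemma~\ref{lem:member} holds for both $X$ and $Y$.

If $p\in Y$, then $X\preceq Y$ gives the second hypothesis for $X$, so $p$ lies in
both sets, which is absurd. Thus $p\in X\setminus Y$. If $p$ has color $m$, then
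the second hypothesis is vacuous for $Y$, so $p\in Y$, which is again absurd.

Finally, take $x\in\rho_p(X)$ and $y\in Y$ with $x\geq y+N$. If $y>p$, then
$x>p+N$, so $x\in X$, and $E(y,x)=0$ because $X\preceq Y$. If $y<p$, then
$y\in\rho_p(X)$, and $E(y,x)=0$ by (T).
\end{proof}

\begin{theorem}\label{thm:pairwise}
For $m$-factorizations $X$ and $Y$, we have $X\leq Y$ if and only if $X\preceq Y$.
In this case, there is a $\cw$-increasing chain from $X$ to $Y$.
\end{theorem}

\begin{proof}
If $X\leq Y$, we start from $X\preceq X$ and apply Lemma~\ref{lem:upper} along a
sequence of rotations from $X$ to $Y$. Conversely, suppose that $X\preceq Y$. As
long as $X\neq Y$, Lemma~\ref{lem:lower} lets us replace $X$ by $\rho_p(X)$, where
$p=\min(X\mathbin{\triangle}Y)$, while keeping $X\preceq Y$. The new factorization
agrees with $Y$ on all positions up to and including $p$. The rotated positions
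therefore increase, and the process ends at $Y$.
\end{proof}

\begin{remark}\label{rem:rotation}
Formula~\eqref{eq:rotation} also explains why $\rho_p(Y)$ is an $m$-factorization.
Moving $t_p$ to the right and conjugating the letters that it passes yields a word
for $c$. Suppose that two of these letters, at positions $y<z$, receive positions
$z'<y'$. Then (S), (T) and~\eqref{eq:rotation} give
$0\leq E(z',y')=\langle\beta_{y'},\beta_{z'}\rangle
=\langle\beta_y,\beta_z\rangle=E(z,y)\leq0$.
So $t_{y'}$ and $t_{z'}$ commute, and sorting the word by position does not change
its product.
\end{remark}

\subsection{The Euler form lemma}\label{ssec:euler}

\begin{proof}[Proof of Lemma~\ref{lem:euler}]
The adjoint of $(1-c)^{-1}$ is $(1-c^{-1})^{-1}=1-(1-c)^{-1}$. Hence
\begin{equation}\label{eq:sym}
  E(\xi,\eta)+E(\eta,\xi)=\langle\xi,\eta\rangle ,
\end{equation}
and in particular $E(\gamma,\gamma)=1$ for every root $\gamma$.

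\emph{Triangularity.} For $\xi=(1-c)^{-1}\gamma_i$, a telescoping sum gives
\[
  \gamma_i=\xi-r_1\cdots r_n\xi
  =\sum_{j=1}^n\langle r_{j+1}\cdots r_n\xi,\gamma_j\rangle\,\gamma_j .
\]
The $\gamma_j$ form a basis, so the coefficients with $j>i$ vanish. Taking
$j=n,n-1,\dots,i+1$ in turn, we get $\langle\xi,\gamma_j\rangle=0$ and
$r_j\xi=\xi$. Thus $E(\gamma_i,\gamma_j)=0$ for $i<j$, and~\eqref{eq:sym} gives the
value of $E(\gamma_j,\gamma_i)$.

\emph{Signs.} We show that the root sequence $\gamma_1,\dots,\gamma_\ell$ of any
$\cw$-nested word $\cw_{I_1}\cw_{I_2}\cdots$ satisfies
\begin{equation}\label{eq:signs}
  E_c(\gamma_j,\gamma_k)\geq0\geq E_c(\gamma_k,\gamma_j)\qquad\text{for }j<k .
\end{equation}
We use induction on $n+\ell$, the empty word being trivial. Let $s$ be the first
letter of $\cw$. If $s\notin I_1$, the word lies in the subgroup generated by
$\cS\setminus\{s\}$. By (T) applied to the simple roots, $E_c$ restricts to the
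Euler form of the Coxeter element $sc$ of this subgroup, and the induction applies.

If $s\in I_1$, then $\gamma_1=\alpha_s$. Let $\cw'$ be the word $\cw$ with $s$ moved
to the end, so that $c'=scs$ and $E_c(\xi,\eta)=E_{c'}(s\xi,s\eta)$. Deleting the
first letter of our word leaves a $\cw'$-nested word, given by the sets
$(I_k\setminus\{s\})\cup(I_{k+1}\cap\{s\})$. Its root sequence is
$s\gamma_2,\dots,s\gamma_\ell$, so the induction gives~\eqref{eq:signs} for
$j\geq2$. For $j=1$, observe that by (T) both $E_c(\alpha_s,\xi)$ and
$E_{c'}(\xi,\alpha_s)$ equal the coefficient of $\alpha_s$ when $\xi$ is expanded
in simple roots. For $k\geq2$, the roots $\gamma_k$ and $s\gamma_k$ are positive, so
\[
  E_c(\alpha_s,\gamma_k)\geq0
  \qquad\text{and}\qquad
  E_c(\gamma_k,\alpha_s)=-E_{c'}(s\gamma_k,\alpha_s)\leq0 .
\]
This proves~\eqref{eq:signs}, and by (F2) we obtain (S) for $1\leq p<q\leq N$. In
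general, we shift $p$ and $q$ by the same multiple of $N$ so that $1\leq p\leq N$.
If $q>N$, then $1\leq q-N<p$, and we apply the previous case to $q-N$ and $p$,
using $\beta_q=-\beta_{q-N}$.
\end{proof}

\subsection{The vertical and diagonal conditions}

The Euler form also detects the absolute order.

\begin{lemma}\label{lem:absolute}
For $u,v\in\NC(W,c)$, we have $u\leqr v$ if and only if $E(\alpha_r,\alpha_t)=0$
for all reflections $r\leqr cv^{-1}$ and $t\leqr u$.
\end{lemma}

\begin{proof}
Apply (T) to a reduced $\cR$-word of $cv^{-1}$ followed by one of $v$. By (F1), we
find that $E$ vanishes on $\Mov(cv^{-1})\times\Mov(v)$. These two spaces have
complementary dimensions and $E$ is nondegenerate, so
\[
  \Mov(v)=\{\eta\in V: E(\xi,\eta)=0\text{ for all }\xi\in\Mov(cv^{-1})\}.
\]
By (F1), $u\leqr v$ means $\Mov(u)\subseteq\Mov(v)$, and for each $w\in\NC(W,c)$ the
space $\Mov(w)$ is spanned by the $\alpha_t$ with $t\leqr w$. The lemma follows.
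\end{proof}

Fix $m$-factorizations $X$ and $Y$. For $0\leq a\leq m+1$, let $u_a$ be the ordered
product of the $t_x$ over the $x\in X$ of color at least $a$. The letters of color
less than $a$ then have product $cu_a^{-1}$. Define $v_a$ in the same way from $Y$.
To express $X\preceq Y$ in terms of these products, we enlarge both sets:
\begin{align*}
  X^{\downarrow}&=\bigcup_{a=0}^m\{\text{positions $x$ of color $a$ with }t_x\leqr u_a\},\\
  Y^{\uparrow}&=\bigcup_{b=0}^m\{\text{positions $y$ of color $b$ with }t_y\leqr cv_{b+1}^{-1}\}.
\end{align*}

\begin{proposition}\label{prop:saturated}
We have $X\leq Y$ if and only if $X^{\downarrow}\preceq Y^{\uparrow}$.
\end{proposition}

\begin{proof}
By (F1), we have $X\subseteq X^{\downarrow}$ and $Y\subseteq Y^{\uparrow}$. So
$X^{\downarrow}\preceq Y^{\uparrow}$ implies $X\preceq Y$, and hence $X\leq Y$ by
Theorem~\ref{thm:pairwise}.

Conversely, suppose that $X\leq Y$, and take $x\in X^{\downarrow}$ and
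$y\in Y^{\uparrow}$ with $x\geq y+N$. Their colors $a$ and $b$ satisfy
$0\leq b<a\leq m$. Let $X^-$ consist of $x$ and of the $\cw$-increasing word of
$ct_x$ placed in color $0$. Let $Y^+$ consist of $y$ and of the $\cw$-increasing word
of $t_yc$ placed in color $m$. Both are $m$-factorizations.

To check that $X^-\preceq X$, we only have to test $x$ against elements $z\in X$ of
color less than $a$. Here $t_z\leqr cu_a^{-1}$ and $t_x\leqr u_a$, so $E(z,x)=0$ by
Lemma~\ref{lem:absolute} with $u=v=u_a$. To check that $Y\preceq Y^+$, we only have
to test $y$ against elements $z\in Y$ of color greater than $b$. Here
$t_y\leqr cv_{b+1}^{-1}$ and $t_z\leqr v_{b+1}$, so $E(y,z)=0$ in the same way.
Theorem~\ref{thm:pairwise} now gives $X^-\leq X\leq Y\leq Y^+$, and then
$X^-\preceq Y^+$. In particular $E(y,x)=0$.
\end{proof}

\begin{theorem}[{\cite[Theorem~4.14]{CFH}}]\label{thm:main}
Let $W$ be a finite Coxeter group, $\cw$ a Coxeter word and $m\geq1$. Let $X$ and $Y$
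be $m$-factorizations, with $m$-noncrossing partitions $(w_i)$ and $(w'_i)$. Then
$X\leq Y$ in $\Camb^{(m)}(W,\cw)$ if and only if $w_i\leq w'_i$ in $\Camb(W,\cw)$ for
$1\leq i\leq m$, and $w_i\leqr w'_{i+1}$ for $1\leq i<m$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:saturated}, $X\leq Y$ means that $E(y,x)=0$ for all
$x\in X^{\downarrow}$ and $y\in Y^{\uparrow}$ with $x\geq y+N$. We group these
equations according to the colors $a$ of $x$ and $b$ of $y$, which satisfy $a>b$.

For $a=b+1$, the equations read
\[
  E(j,k)=0\quad\text{for all $1\leq j\leq k\leq N$ with $t_j\leqr cv_a^{-1}$ and
  $t_k\leqr u_a$.}
\]
These are exactly the equations of Proposition~\ref{prop:saturated} for $m=1$ and
the $1$-factorizations of $u_a$ and $v_a$. They thus say that $u_a\leq v_a$ in
$\Camb(W,\cw)$.

For $a\geq b+2$, the inequality $x\geq y+N$ is automatic, and by
Lemma~\ref{lem:absolute} the equations say that $u_a\leqr v_{b+1}$. As
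$v_{a-1}\leqr v_{b+1}$, the case $b=a-2$ implies the others.

Hence $X\leq Y$ if and only if $u_a\leq v_a$ for $1\leq a\leq m$ and
$u_a\leqr v_{a-1}$ for $2\leq a\leq m$. Since $u_a=w_{m+1-a}$ and
$v_a=w'_{m+1-a}$, these are the vertical and the diagonal conditions.
\end{proof}

In particular, the two conditions define a partial order on $m$-noncrossing
partitions, which is isomorphic to the $m$-Cambrian lattice.

\section{Chains in \mhead-Cambrian intervals}\label{sec:chains}

The procedure in the proof of Theorem~\ref{thm:pairwise} is the greedy algorithm
of~\cite[Proposition~4.1]{CFH}: rotate at $p=\min(X\mathbin{\triangle}Y)$, and abort
if $p\notin X$ or if $p$ has color $m$. We have shown that it reaches $Y$ exactly
when $X\leq Y$, along a $\cw$-increasing chain that we call the \emph{greedy chain}.
This is~\cite[Theorem~4.7]{CFH}. To conclude, we recover the uniqueness and the
maximal length of this chain~\cite[Corollary~4.4 and Proposition~4.6]{CFH}, in a
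slightly more precise form.

\begin{proposition}
Let $X\leq Y$. The greedy chain is the only $\cw$-increasing chain from $X$ to $Y$.
In any chain of rotations from $X$ to $Y$, the rotated positions are distinct, and
each of them is also rotated in the greedy chain. In particular, the greedy chain
has maximal length.
\end{proposition}

\begin{proof}
Consider a rotation with $X\leq U<\rho_q(U)\leq Y$. As $q+N\in\rho_q(U)$ and
$q\in U$, Theorem~\ref{thm:pairwise} gives
\begin{equation}\label{eq:label}
  E(y,q)=0\ \text{ for }y\in Y,\ y\leq q,
  \qquad
  E(q,x)=0\ \text{ for }x\in X,\ x\geq q+N .
\end{equation}
Since $E(q,q)=1$, we get $q\notin Y$. This holds for every $Y\geq\rho_q(U)$, so a
rotated position never reappears, and the rotated positions of a chain are distinct.

If a $\cw$-increasing chain from $X$ to $Y$ starts by rotating $q$, then it changes
nothing before $q$, and $q\in X\setminus Y$. Hence $q=\min(X\mathbin{\triangle}Y)$,
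and by induction the chain is the greedy one.

Finally, let $q$ be rotated in some chain from $X$ to $Y$. Let $Z$ be the element of
the greedy chain reached after all its rotations at positions less than $q$. Then
$Z$ agrees with $Y$ before $q$, and with $X$ from $q+N$ onward.
By~\eqref{eq:label} and Lemma~\ref{lem:member}, we have $q\in Z$. As $q\notin Y$,
the next greedy rotation takes place at $q$.
\end{proof}

A single rotation is a $\cw$-increasing chain, so it has maximal length and is a
covering relation. The chains of rotations above are therefore exactly the
saturated chains of $\Camb^{(m)}(W,\cw)$.

\end{document}
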